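\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathscr B}
\newcommand{\U}{\mathscr U}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\hsn}[1]{\|#1\|_{\mathrm{HS}}}
\def\<{\langle}
\def\>{\rangle}

\title{\bf A Short Proof of Harnack Inequalities for Stochastic Differential Equations with Non-Lipschitzian Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using a coupling whose components are not required to meet, we derive both the log-Harnack inequality and the Harnack inequality with power of Shao, Wang and Yuan from one pathwise estimate. The argument removes one of their assumptions and lowers the constant in the inequality with power.
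\end{abstract}

\section{Introduction}

Let $B(t)$ be a $d$-dimensional Brownian motion. We study the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\d X(t)=\sigma(t,X(t))\d B(t)+b(t,X(t))\d t
\end{equation}
on $\R^d$, whose coefficients $\sigma:[0,\infty)\times\R^d\to\R^d\otimes\R^d$ and $b:[0,\infty)\times\R^d\to\R^d$ are measurable, locally bounded, and continuous in the space variable. Writing $X^x(t)$ for the solution starting at $x$, set $P(t)f(x):=\E f(X^x(t))$ for $f$ in the class $\B_b(\R^d)$ of bounded measurable functions. We are concerned with inequalities of the form
\[
P(T)\log f(y)\le\log P(T)f(x)+C,\qquad (P(T)f(y))^q\le \e^{C}P(T)f^q(x),
\]
where $C$ does not depend on $f>0$.

The second inequality originates in \cite{W97}, and the first, called the log-Harnack inequality, in \cite{RW,W10}. For elliptic multiplicative noise and semi-Lipschitz coefficients, Wang \cite{W11} proved both by developing the coupling by change of measure of \cite{ATW}. In that setting the log-Harnack inequality also has a discrete-time proof \cite{AC}. Shao, Wang and Yuan \cite[Theorem 2.1]{SWY} extended both inequalities to coefficients with an Osgood-type modulus, as considered in \cite{FZ}, and theirs is the only proof of this extension that we know. It uses a singular drift to force two processes to meet by time $T$. One then has to solve an SDE on the complement of the diagonal, prove uniform integrability of the Girsanov density, exclude explosion under the new measure, and show that the meeting takes place. The inequality with power needs a further estimate on moments of the density, in two stages.

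The purpose of this paper is to prove the same theorem without any of these steps. We truncate the extra drift near the diagonal and stop before time $T$, so that the coupling is an ordinary SDE with continuous coefficients. One application of It\^o's formula bounds a large multiple of the squared distance between its components by the logarithm of the Girsanov density, a local martingale and a constant. For a Lipschitz test function, that multiple of the squared distance absorbs the failure to meet. Jensen's inequality then gives the first Harnack inequality and H\"older's inequality gives the second.

Several ingredients are borrowed. The time-dependent weight comes from \cite{W11}; the shape of the drift and of the function $V$ below, before truncation, comes from \cite{SWY}. Couplings which only approach each other were combined with Lipschitz test functions in \cite{Xu,BWY} to obtain asymptotic log-Harnack inequalities for large time; see also the generalized couplings of \cite{KS}. Absorbing a Lipschitz error in a quadratic penalty is familiar from the method of doubling variables. What we add is the truncation, whose cost vanishes by the Osgood condition, the single estimate of Lemma \ref{L1}, and a shorter proof of non-explosion.

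Section 2 contains the theorem and the proof of the two inequalities. Existence and uniqueness of solutions are treated, independently of the coupling, in Section 3. The functional equations of \cite[Section 3]{SWY} are not discussed.

\section{Harnack inequalities for non-Lipschitzian SDEs}

Following \cite{SWY}, let $\U$ consist of the functions $u\in C^1((0,\infty);[1,\infty))$ with
\[
\int_0^1\frac{\d s}{su(s)}=\infty,\qquad \liminf_{s\downarrow0}\{u(s)+su'(s)\}>0.
\]
We use the following conditions, each for all $t\ge0$ and $x,y\in\R^d$.
\begin{itemize}
\item[{\bf (H1)}] For some $u\in\U$ with $u'\le0$ and some increasing $K\in C([0,\infty);(0,\infty))$,
\[
\<b(t,x)-b(t,y),x-y\>+\tfrac12\hsn{\sigma(t,x)-\sigma(t,y)}^2\le K(t)\rho(|x-y|^2),
\]
where $\rho(s):=su(s)$ for $s>0$ and $\rho(0):=0$.\footnote{Under {\bf (H1)}, local boundedness in $t$ for each fixed $x$ already gives joint local boundedness of $b$ and $\sigma$. For $|x|\le r$, apply {\bf (H1)} with one of the $2d$ points $y=\pm\sqrt d\,(r+1)e_i$, chosen so that $\<b(t,x),x-y\>\ge|b(t,x)|$.}
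\item[{\bf (H2)}] For some decreasing $\lambda\in C([0,\infty);(0,\infty))$, $\ |\sigma(t,x)y|\ge\lambda(t)|y|$.
\item[{\bf (H3)}] For some increasing $\delta\in C([0,\infty);[0,\infty))$,
\[
|(\sigma(t,x)-\sigma(t,y))^*(x-y)|\le\delta(t)|x-y|.
\]
\end{itemize}

\begin{thm}\label{T1}
Let {\bf (H1)} hold. Fix $T>0$ and $x,y\in\R^d$, and write $K,\lambda,\delta$ for $K(T),\lambda(T),\delta(T)$.
\begin{itemize}
\item[$(1)$] Equation \eqref{SDE} has a unique strong solution for every initial value, and it does not explode.
\item[$(2)$] Suppose also that {\bf (H2)} holds and that, for some $\gamma>0$,
\begin{equation}\label{U}
\varphi(s):=\int_0^su(r)\d r\le\gamma su(s)^2,\qquad s>0.
\end{equation}
Then every strictly positive $f\in\B_b(\R^d)$ satisfies
\[
P(T)\log f(y)\le\log P(T)f(x)+\frac{K\varphi(|x-y|^2)}{\lambda^2(1-\e^{-2KT/\gamma})}.
\]
\item[$(3)$] Suppose that {\bf (H2)}, \eqref{U} and {\bf (H3)} hold, and let $q>(1+\delta/\lambda)^2$. Then every non-negative $f\in\B_b(\R^d)$ satisfies
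\[
(P(T)f(y))^q\le P(T)f^q(x)\exp\bigg[\frac{qK\varphi(|x-y|^2)}{\{q\lambda^2-(\lambda+\delta)^2\}(1-\e^{-2KT/\gamma})}\bigg].
\]
If $\delta>0$, the quantity in square brackets is at most
\begin{equation}\label{old}
\frac{K\sqrt q(\sqrt q-1)\varphi(|x-y|^2)}{2\delta\{(\sqrt q-1)\lambda-\delta\}(1-\e^{-2KT/\gamma})}.
\end{equation}
\end{itemize}
\end{thm}

This contains \cite[Theorem 2.1]{SWY}, where the exponent is \eqref{old} and where {\bf (H1)} includes a second inequality, for $\sigma$ alone, which we do not need. For $\sigma=\lambda I$, $b(t,x)=Kx$, $u=\gamma=1$ and $\delta=0$, the laws are Gaussian with mean $\e^{KT}x$ and covariance $\frac{\lambda^2}{2K}(\e^{2KT}-1)I$, and the constants in (2) and (3) are the best possible.

We have corrected two misprints in the statement of \cite{SWY} (arXiv version), in both cases to what the proof given there yields. First, (2) is printed with $\lambda$ in place of $\lambda^2$. That form follows from ours if $\lambda\ge1$, and fails in the Gaussian example if $\lambda<1$. Second, the range in (3) is printed as $q>1+(\delta+2\lambda\sqrt\delta)/\lambda^2$. For any such $q$ outside our range, \eqref{old} is undefined or negative when $x\ne y$, so the inequality cannot hold for $f=1$.

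Three elementary facts will be used. By the definition of $\U$, there is $s_0>0$ such that $\rho$ is increasing on $[0,s_0]$. Next,
\begin{equation}\label{small}
\liminf_{\vv\downarrow0}\vv u(\vv)^2=0,
\end{equation}
since otherwise $1/\rho(s)=O(s^{-1/2})$ would be integrable at $0$. Finally, if $\psi$ is a concave $C^1$ function on an interval and $S$ is a continuous semimartingale with values in that interval, then
\begin{equation}\label{conc}
\d\psi(S(t))\le\psi'(S(t))\d S(t).
\end{equation}
To see this, sum the inequality $\psi(s')-\psi(s)\le\psi'(s)(s'-s)$ along a partition and let the mesh tend to $0$.

\subsection{An approximate coupling and two estimates}

We treat (2) and (3) together by setting
\[
(\Lambda,\alpha,p):=\begin{cases}
(\lambda^2,\ \lambda,\ 0)&\text{for (2)},\\[1mm]
\Big(\lambda^2-\dfrac{(\lambda+\delta)^2}q,\ \lambda-\dfrac{\lambda+\delta}q,\ \dfrac1{q-1}\Big)&\text{for (3)}.
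\end{cases}
\]
Terms with a factor $p$ are absent when $p=0$, so {\bf (H3)} plays no role in (2). In both cases $\Lambda,\alpha>0$ and
\begin{equation}\label{alg}
\Lambda-2\lambda\alpha+\alpha^2=-p(\delta+\alpha)^2;
\end{equation}
for (3), each side equals $-(\lambda+\delta)^2(q-1)/q^2$. The function
\[
\kappa(t):=\frac{K}{\Lambda(1-\e^{2K(t-T)/\gamma})},\qquad t\in[0,T),
\]
increases to $\infty$ as $t\uparrow T$ and satisfies
\begin{equation}\label{ric}
\gamma\kappa'+2K\kappa=2\Lambda\kappa^2.
\end{equation}
The constant we are aiming at, in (2) as well as in (3), is $C_0:=\kappa(0)\varphi(|x-y|^2)$.

Fix $T'\in(0,T)$ and $\vv\in(0,s_0]$, and put
\[
\varphi_\vv(s):=\int_0^su(r\vee\vv)\d r,\qquad V(t,z):=\kappa(t)\varphi_\vv(|z|^2).
\]
Then $\varphi_\vv$ is concave and $C^1$ on $[0,\infty)$, with $s\le\varphi_\vv(s)\le\varphi(s)$. On $[0,T']$ consider the system
\begin{equation}\label{cpl}
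\begin{cases}
\d X=\sigma(t,X)\d B+b(t,X)\d t-\lambda\alpha\nabla V(t,X-Y)\d t,& X(0)=x,\\
\d Y=\sigma(t,Y)\d B+b(t,Y)\d t,& Y(0)=y.
\end{cases}
\end{equation}
The gradient $\nabla V(t,z)=2\kappa(t)u(|z|^2\vee\vv)z$ is continuous and bounded by a constant times $|z|$. Hence, by the growth bound \eqref{grow} and the classical result {\bf (E)} in Section 3, the system has a weak solution, and we fix any one. By Theorem \ref{T2}, $Y$ has the law of $X^y$.

Let $Z=X-Y$. From now on $V$ and $\nabla V$ are evaluated at $(t,Z(t))$. Define
\begin{align*}
h(t)&:=\lambda\alpha\,\sigma(t,X(t))^{-1}\nabla V,\\
R(t)&:=\exp\bigg[\int_0^t\<h,\d B\>-\frac12\int_0^t|h|^2\d s\bigg],\\
M(t)&:=\int_0^t\big\<(\sigma(s,X)-\sigma(s,Y))^*\nabla V-h,\d B\big\>.
\end{align*}
Both $R$ and $M$ are continuous local martingales. By {\bf (H2)} we have $|h|\le\alpha|\nabla V|$. Since $\nabla V$ is a multiple of $Z$, under {\bf (H3)} we also have
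\begin{equation}\label{qv}
\d\<M\>\le(\delta+\alpha)^2|\nabla V|^2\d t.
\end{equation}

\begin{lem}\label{L1}
Let $\eta:=2\Lambda\vv u(\vv)^2\int_0^{T'}\kappa(t)^2\d t$. Almost surely, for all $t\in[0,T']$,
\[
\kappa(t)|Z(t)|^2\le C_0+\eta+\log R(t)+M(t)-\frac p2\<M\>(t).
\]
\end{lem}

\begin{proof}
Write $S=|Z|^2$ and $m=S\vee\vv$. It\^o's formula and {\bf (H1)} give
\[
\d S\le\big\{2K\rho(S)-2\lambda\alpha\<Z,\nabla V\>\big\}\d t+2\<Z,(\sigma(t,X)-\sigma(t,Y))\d B\>.
\]
Apply \eqref{conc} to $\varphi_\vv$. As $\varphi_\vv'(S)=u(m)$ and $\nabla V=2\kappa u(m)Z$, we get
\[
\d V\le\big\{\kappa'\varphi_\vv(S)+2K\kappa u(m)\rho(S)-\lambda\alpha|\nabla V|^2\big\}\d t+\<\nabla V,(\sigma(t,X)-\sigma(t,Y))\d B\>.
\]
Now $\varphi_\vv(S)\le\varphi(m)\le\gamma mu(m)^2$ by \eqref{U}, and $\rho(S)\le mu(m)$ because $\vv\le s_0$. Using \eqref{ric} and $mu(m)^2\le Su(m)^2+\vv u(\vv)^2$, we find
\[
\kappa'\varphi_\vv(S)+2K\kappa u(m)\rho(S)\le2\Lambda\kappa^2mu(m)^2\le\frac\Lambda2|\nabla V|^2+2\Lambda\kappa^2\vv u(\vv)^2.
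\]
Subtract $\d\log R=\<h,\d B\>-\frac12|h|^2\d t$. By $|h|\le\alpha|\nabla V|$, \eqref{alg} and \eqref{qv},
\begin{align*}
\d(V-\log R)&\le\d M+\frac12(\Lambda-2\lambda\alpha+\alpha^2)|\nabla V|^2\d t+2\Lambda\kappa^2\vv u(\vv)^2\d t\\
&\le\d M-\frac p2\d\<M\>+2\Lambda\kappa^2\vv u(\vv)^2\d t.
\end{align*}
It remains to integrate, noting that $V(0,x-y)\le C_0$ and $V\ge\kappa|Z|^2$.
\end{proof}

We need only the following half of the Girsanov theorem, which does not require $R$ to be a martingale.

\begin{lem}\label{L2}
For non-negative $g\in\B_b(\R^d)$, $\ \E[R(T')g(X(T'))]\le P(T')g(x)$.
\end{lem}

\begin{proof}
Let $\tau_n=T'\wedge\inf\{t:\int_0^t|h|^2\d s\ge n\}$. By Novikov's criterion and the Girsanov theorem, $B_n(t):=B(t)-\int_0^{t\wedge\tau_n}h\,\d s$ is a Brownian motion under the probability $\Q_n:=R(\tau_n)\P$. Up to time $\tau_n$, the process $X$ solves \eqref{SDE} driven by $B_n$. By Theorem \ref{T2}, it agrees on $[0,\tau_n]$ with the global solution $X_n$ driven by $B_n$ and starting at $x$. Thus
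\[
\E[R(T')g(X(T'))1_{\{\tau_n=T'\}}]\le\E_{\Q_n}g(X_n(T'))=P(T')g(x).
\]
Since $\int_0^{T'}|h|^2\d s<\infty$ a.s., we may let $n\to\infty$ by monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Assertion (1) is part of Theorem \ref{T2} below. For (2) and (3), let $F$ be a bounded function with Lipschitz constant $L$. Then
\[
F(Y)\le F(X)+L|Z|\le F(X)+\kappa|Z|^2+\frac{L^2}{4\kappa}.
\]
So Lemma \ref{L1} gives, with all processes evaluated at time $T'$,
\begin{equation}\label{key}
F(Y)\le C+\log\big(R\,\e^{F(X)}\big)+M-\frac p2\<M\>,\qquad C:=C_0+\eta+\frac{L^2}{4\kappa(T')}.
\end{equation}

In case (2) we take expectations. Lemma \ref{L1} shows that $M(t)\ge-C-\sup_{[0,T']}\log R$ for all $t\le T'$. This lower bound is integrable, because the maximal inequality for the positive supermartingale $R$ gives $\P(\sup\log R>r)\le\e^{-r}$. Hence $M$ is a supermartingale by Fatou's lemma, and $\E M(T')\le0$. From \eqref{key}, Jensen's inequality and Lemma \ref{L2},
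\begin{equation}\label{a}
P(T')F(y)\le C+\log P(T')\e^F(x).
\end{equation}

In case (3) we divide \eqref{key} by $q$ and exponentiate. Since $p(1-1/q)=1/q$, this reads
\[
\e^{F(Y)/q}\le\e^{C/q}\big(R\,\e^{F(X)}\big)^{1/q}\big(\e^{pM-p^2\<M\>/2}\big)^{1-1/q}.
\]
The exponential local martingale in the last factor has expectation at most $1$. So H\"older's inequality and Lemma \ref{L2} give
\begin{equation}\label{b}
\big(P(T')\e^{F/q}(y)\big)^q\le\e^CP(T')\e^F(x).
\end{equation}

In \eqref{a} and \eqref{b} only $\eta$ depends on $\vv$, and it can be made arbitrarily small by \eqref{small}. Having removed $\eta$, let $T'\uparrow T$. As $\kappa(T')\to\infty$ and the solutions have continuous paths, both inequalities hold with $(T,C_0)$ in place of $(T',C)$. They extend to all $F\in\B_b(\R^d)$, since such an $F$ is a limit of uniformly bounded Lipschitz functions almost everywhere for the sum of the laws of $X^x(T)$ and $X^y(T)$. Taking $F=\log(f+n^{-1})$ and $F=q\log(f+n^{-1})$ respectively, and letting $n\to\infty$, we obtain the inequalities in (2) and (3).

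Finally, $q\lambda^2-(\lambda+\delta)^2=\{(\sqrt q-1)\lambda-\delta\}\{(\sqrt q+1)\lambda+\delta\}$. The comparison with \eqref{old} therefore amounts to $2\delta\sqrt q\le(\sqrt q-1)\{(\sqrt q+1)\lambda+\delta\}$, which holds because $(\sqrt q-1)\lambda>\delta$. \qed

\section{Existence and uniqueness of solutions}

We rely on two classical results for an SDE on $[0,T]\times\R^n$ with measurable coefficients $\bar b,\bar\sigma$.
\begin{itemize}
\item[{\bf (E)}] If $\bar b,\bar\sigma$ are locally bounded, continuous in the space variable, and satisfy $2\<\bar b(t,z),z\>+\hsn{\bar\sigma(t,z)}^2\le c(1+|z|^2)$ for some constant $c$, then a weak solution on $[0,T]$ exists for every starting point. This is Skorokhod's theorem in the form of \cite{HS}, with Lyapunov function $1+|z|^2$.
\item[{\bf (YW)}] If weak existence and pathwise uniqueness hold for every starting point, then there is a unique strong solution for any initial value and driving Brownian motion, and uniqueness in law holds \cite{YW,Ka}.
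\end{itemize}
The uniqueness argument below is the usual one of Osgood type, cf.\ \cite{FZ,SWY}.

\begin{thm}\label{T2}
Let {\bf (H1)} hold. For every $T>0$ there is a constant $c$ such that
\begin{equation}\label{grow}
2\<b(t,x),x\>+\hsn{\sigma(t,x)}^2\le c(1+|x|^2),\qquad t\in[0,T],\ x\in\R^d.
\end{equation}
Two processes which solve \eqref{SDE} up to a stopping time $\tau\le T$, with the same initial value and Brownian motion, coincide on $[0,\tau]$. Consequently, \eqref{SDE} has a unique strong solution for any initial value, which is non-explosive and unique in law.
\end{thm}

\begin{proof}
Write $K=K(T)$. For \eqref{grow} we may assume $r:=|x|\ge2$. Let $v=x/r$ and $\theta=1-1/r$, so that $x-v=\theta x$ and $|x-v|\ge1$. Applying {\bf (H1)} to $x,v$ and multiplying by $2/\theta$, we get
\[
2\<b(t,x)-b(t,v),x\>+\theta^{-1}\hsn{\sigma(t,x)-\sigma(t,v)}^2\le2Ku(1)r^2.
\]
By convexity, $\hsn{\sigma(t,x)}^2\le\theta^{-1}\hsn{\sigma(t,x)-\sigma(t,v)}^2+r\hsn{\sigma(t,v)}^2$. Hence the left side of \eqref{grow} is at most $2Ku(1)r^2+r\{2|b(t,v)|+\hsn{\sigma(t,v)}^2\}$. Since $|v|=1$, this proves \eqref{grow}.

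Next, let $S$ be the squared distance between the two processes, and let $\vartheta=\tau\wedge\inf\{t:S(t)\ge s_0\}$. For $\vv\in(0,s_0)$, the function $G_\vv(s):=\int_0^s\d r/\rho(r\vee\vv)$ is concave and $C^1$ on $[0,s_0]$, with $\rho G_\vv'\le1$. By It\^o's formula, {\bf (H1)} and \eqref{conc},
\[
0\le G_\vv(S(t\wedge\vartheta))\le2KT+N(t),\qquad t\in[0,T],
\]
for a local martingale $N$ starting at $0$. Being bounded below, $N$ is a supermartingale, so $\E G_\vv(S(t\wedge\vartheta))\le2KT$. As $\vv\downarrow0$, $G_\vv(s)\uparrow\infty$ for every $s>0$, whence $S(t\wedge\vartheta)=0$ a.s. By continuity, $\vartheta=\tau$ and $S=0$ on $[0,\tau]$.

Now {\bf (E)} and {\bf (YW)} give a strong solution on each $[0,T]$, unique in law, and these solutions are consistent in $T$. Any local solution agrees with the resulting global one until it leaves any given ball, so it cannot explode.
\end{proof}

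\begin{thebibliography}{99}
\bibitem{AC} J. M. Altschuler, S. Chewi, \emph{Shifted composition I: Harnack and reverse transport inequalities}, arXiv:2311.14520.
\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. 130 (2006), 223--233.
\bibitem{BWY} J. Bao, F.-Y. Wang, C. Yuan, \emph{Asymptotic log-Harnack inequality and applications for stochastic systems of infinite memory}, arXiv:1710.01042.
\bibitem{FZ} S. Fang, T. Zhang, \emph{A study of a class of stochastic differential equations with non-Lipschitzian coefficients}, Probab. Theory Relat. Fields 132 (2005), 356--390.
\bibitem{HS} M. Hofmanov\'a, J. Seidler, \emph{On weak solutions of stochastic differential equations II}, Stoch. Anal. Appl. 31 (2013), 663--670.
\bibitem{Ka} O. Kallenberg, \emph{On the existence of universal functional solutions to classical SDE's}, Ann. Probab. 24 (1996), 196--205.
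\bibitem{KS} A. Kulik, M. Scheutzow, \emph{Well-posedness, stability, and sensitivities for stochastic delay equations: a generalized coupling approach}, arXiv:1808.06050.
\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Log-Harnack inequality for stochastic differential equations in Hilbert spaces and its consequences}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 13 (2010), 27--37.
\bibitem{SWY} J. Shao, F.-Y. Wang, C. Yuan, \emph{Harnack inequalities for stochastic (functional) differential equations with non-Lipschitzian coefficients}, Electron. J. Probab. 17 (2012), no. 100, 1--18; arXiv:1208.5094.
\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Relat. Fields 109 (1997), 417--424.
\bibitem{W10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. 94 (2010), 304--321.
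\bibitem{W11} F.-Y. Wang, \emph{Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds}, Ann. Probab. 39 (2011), 1449--1467.
\bibitem{Xu} L. Xu, \emph{A modified log-Harnack inequality and asymptotically strong Feller property}, J. Evol. Equ. 11 (2011), 925--942.
\bibitem{YW} T. Yamada, S. Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. 11 (1971), 155--167.
\end{thebibliography}

\end{document}
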